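\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\cn}{{\cal N}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cM}{{\cal M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}

\begin{document}

\title{\bf Exact multi-instanton superpotentials\\ and their wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the multi-instanton processes which replace an $O(1)$ D-brane
instanton when it splits at a stability wall of a 4d $\cn=1$ type II
orientifold. We allow one $O(1)$ constituent and any number of $U(n_i)$
stacks disjoint from the image stacks, with any world-volume superpotential
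that confines their recombination modes. We prove that the zero mode
integral converges and obeys an exact first order equation in the
Fayet-Iliopoulos parameters. If the intersection numbers vanish the
amplitude is constant, and equals that of the recombined instantons,
prefactor included. Otherwise it is in general not constant. In the simplest
chiral splitting an instanton with two fermion zero modes decays, the
2-instanton process at the wall returns exactly half of its amplitude, and
the contribution dies off beyond the wall. We resum all multiple wrappings
in this example. In general we show that continuity is restored, to all
orders, by a change of chiral variables determined by the $U(1)$ instantons.
\end{abstract}

\section{Introduction}

Euclidean D-branes with two fermion zero modes generate superpotentials in 4d
$\cn=1$ string compactifications \cite{Witten}, and are central to moduli
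stabilization \cite{KKLT} and to the generation of charged matter couplings
(see \cite{review} for a review). The list of BPS instantons changes at real
codimension one walls in moduli space, so one must ask what happens to the
superpotential there.

Garc\'{\i}a-Etxebarria and Uranga \cite{GU} proposed that nothing happens:
when an instanton splits, its constituents rebuild its amplitude in a
multi-instanton process. For non-gauge instantons they showed in examples that
the additional fermion zero modes can be saturated, but did not evaluate the
resulting integral. Further examples appeared in \cite{CRW}, and continuity
has since been used in the study of singular divisors \cite{Gendler}. It was
argued in \cite{GMU} that instantons contributing to the superpotential can
meet only lines of \emph{threshold} stability, with a BPS bound state on each
side, and never genuine lines of marginal stability. This has become the
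standard picture \cite{review,CSU}.

In this paper we determine the exact dependence of the multi-instanton
amplitude on the Fayet-Iliopoulos (FI) parameters $\xi_i$. Let $Z_n$ be the
zero mode integral for an $O(1)$ instanton of charge $e_0$ together with $n_i$
instantons on each of several non-invariant cycles $C_i$. Under the
assumptions of Section \ref{sec:background}, our main result is
\begin{equation}
\boxed{\;\frac{\partial Z_n}{\partial \xi_i}\,=\,\sum_{0<m\leq n} m_i\,
\langle m,e_0+n\rangle\,\rho_m\,\Omega_m\,Z_{n-m}\,,\qquad
\rho_m=\frac{e^{-(m\cdot\xi)^2/(2\,m\cdot v)}}{\sqrt{2\pi\, m\cdot v}}\;}
\label{flow}
\end{equation}
Here $m\neq0$ runs over integer vectors with $0\leq m_i\leq n_i$, the bracket
is the intersection form, the $v_i$ are inverse squared world-volume
couplings, and $\Omega_m(\xi)$ is the zero mode integral of a cluster of
$U(1)$ instantons with its center of mass removed. No saddle point or
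abelian approximation is involved.

The first consequence is a proof of the proposal of \cite{GU} for vector-like
splittings in this class, with any number of constituents. The amplitude is
independent of $\xi$, and at the wall it equals that of the recombined
instantons, including the dependence of the prefactor on the holomorphic
couplings.

The second is that the proposal, read as a statement about the coefficient of
a given classical exponential, fails for chiral splittings. An $O(1)$
instanton can cross a genuine line of marginal stability. Its coefficient then
goes from one to zero as an error function, and is $1/2$ at the wall.

The third is the statement which replaces it. All the $\xi$-dependence can be
absorbed in a change of the variables $e^{-T}$, generated by the $U(1)$
instantons. In the new variables the superpotential has constant coefficients.

Several ingredients have precedents in other settings. That FI dependence
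arises from infinity in the Coulomb branch is known for the Witten index of
gauged quantum mechanics \cite{HKY}, and nilpotent supercharges were used to
study the FI dependence of D$(-1)$/D3 integrals in \cite{DHK}. Error functions
smooth the wall-crossing of the index in multi-particle quantum mechanics
\cite{Pioline,PR}. Our change of variables is a smoothed Kontsevich-Soibelman
transformation \cite{KS,GMN}, which acts on the superpotential as it does on
generating functions of framed BPS states \cite{framed}. Gaussian smoothings
of such transformations were studied in \cite{CLM}, and wall-crossing of
orientifold BPS counts in \cite{Young}. Finally, Joyce has conjectured that
the superpotential counting associative 3-folds is invariant only up to
reparametrization \cite{Joyce}. What is new here, to our knowledge, is the
equation (\ref{flow}) for the full non-abelian orientifold integral, its
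proof, and its consequences for D-brane instanton superpotentials.

The plan is the following. Section \ref{sec:background} defines the
integrals. Section \ref{sec:two} evaluates two 2-instanton processes by
elementary means. Section \ref{sec:general} derives (\ref{flow}) and its
boundary conditions, and Section \ref{sec:super} obtains the three
consequences above. We conclude in Section \ref{sec:concl}. Appendix
\ref{app} proves the estimates used in the derivation.

\section{Background material}
\label{sec:background}

\subsection{The instanton system}

We use type IIA language. Consider one $O(1)$ instanton on a rigid invariant
3-cycle $C_0$, and $n_i$ instantons on cycles $C_i$, $i=1,\ldots,r$, with
images on $C_i'$. We assume that no $C_i$ meets any $C_j'$, for $i,j\geq1$,
and that the instantons do not meet space filling branes. The cycles
$C_0,\ldots,C_r$ may intersect each other arbitrarily. As in \cite{GU}, we
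take the amplitude near the wall to be the integral over the light open string
modes, with the dimensionally reduced quiver action. This is our physical
input, and what we prove are properties of that integral.

The position and the two Goldstinos of the $O(1)$ instanton provide the
measure $d^4x\,d^2\theta$. Measuring all others relative to them, we are left
with the following modes.

$\bullet$ A vector multiplet of $G=\prod_i U(n_i)$. Let $\g$ be the space of
hermitian generators, with inner product $(a,a')=\sum_i v_i\,\tr a_ia_i'$,
$v_i>0$, extended bilinearly to $\g_\IC$. The bosons $x^\mu\in\g$ are combined
as $B_1=(x^1+ix^2)/\sqrt2$, $B_2=(x^3+ix^4)/\sqrt2$. The gauginos are
$\theta_1,\theta_2$, and the two components $\tau,\lambda$ of
$\tilde\theta_{\dot\alpha}$.

$\bullet$ A chiral multiplet for each arrow $i\to j$ of a quiver with nodes
$0,\ldots,r$. The bosons form a vector $\vp$ in $V=\bigoplus_{i\to j}{\rm
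Hom}(\IC^{n_i},\IC^{n_j})$, with $n_0=1$. The fermions are $\chi_1,\chi_2$,
valued in $V$, and the two components $\psi,\zeta$ of $\ov\chi_{\dot\alpha}$,
valued in $V^*$.

We write $a\vp$ for the action of $a\in\g_\IC$ on $V$. The intersection form
is $\langle e_j,e_i\rangle=\#(i\to j)-\#(j\to i)$, and
$n=\sum_{i\geq1}n_ie_i$. The moment map $\mu\in\g$ and the FI term
$\hat\xi\in\g$ are defined by $(\mu,a)=\vp^\dagger a\vp$ and
$(\hat\xi,a)=\sum_i\xi_i\,\tr a_i$.

In the covering space there is a polynomial superpotential $\hat
W(\Phi,\Phi')$ without linear terms, given by a sum over closed paths. We
identify the image fields $\Phi'$ with elements of $V$ by transposition. Then
$\hat W$ is symmetric in its arguments and invariant under $G\times G$. Gauge
transformations act in the same way on $\Phi$ and $\Phi'$, whereas positions
act with opposite signs, so the orientifold sets $\vp'=\vp$ and
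$\chi'=-\chi$. The surviving couplings are
\begin{equation}
W(\vp)=\tfrac12\hat W(\vp,\vp)\,,\qquad
H_\pm(\chi,\chi)=\tfrac12\,\partial_t^2\,\hat W(\vp+t\chi,\vp\pm t\chi)\big|_{t=0}\,.
\end{equation}
The symmetric form $H_+$ is the Hessian of $W$. It differs from $H_-$ if some
path visits both a cycle and an image cycle. Differentiating the identity
$d\hat W(a\Phi,\pm a\Phi')=0$ gives
\begin{equation}
dW(a\vp)=0\,,\qquad H_\pm(a\vp,\chi)=-dW(a\chi)\,.
\label{ward}
\end{equation}
We assume that the potential confines $\vp$, namely that for each $n$ there
are $c,C,\epsilon>0$ with
\begin{equation}
|\mu(\vp)|^2+|dW(\vp)|^2\,\geq\, c\,|\vp|^{\epsilon}-C\,.
\label{confine}
\end{equation}
This holds whenever $W$ is homogeneous and $\mu=dW=0$ forces $\vp=0$, and in
particular for any quiver without oriented loops. The flat directions in
$x^\mu$ are always present.

\subsection{The action and its supercharge}

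It is convenient to make one supercharge manifest, in the style of
\cite{MNS,FLSV}. Let
\begin{gather}
\cD=[B_\alpha,B_\alpha^\dagger]+\mu-\hat\xi\,,\qquad
QB_\alpha^\dagger=\theta_\alpha\,,\qquad Q\vp^\dagger=\psi\,,\nonumber\\
Q\tau=\cD\,,\qquad Q\lambda=[B_1,B_2]\,,\qquad Q\chi_\alpha=B_\alpha\vp\,,
\qquad Q\zeta=dW\,,
\end{gather}
with $Q$ annihilating $B_\alpha,\vp,\theta_\alpha,\psi$, and a sum over
repeated indices $\alpha$. The action is
\begin{align}
S&=\tfrac12(\cD,\cD)-(\tau,Q\cD)+2\,Q\Psi+U\,,\nonumber\\
\Psi&=([B_1,B_2]^\dagger,\lambda)+\vp^\dagger B_\alpha^\dagger\chi_\alpha
+\ov{dW}\cdot\zeta\,,\label{action}\\
U&=\zeta\,(B_1\chi_2-B_2\chi_1-\lambda\vp)+H_-(\chi_1,\chi_2)\,.\nonumber
\end{align}
For $H_-=H_+$ this is the reduction of the 4d $\cn=1$ action, up to constant
rescalings of the fields and of $W$. Its bosonic part is
\begin{equation}
S_b=\tfrac12|\mu-\hat\xi|^2+2|dW|^2+\sum_\mu|x^\mu\vp|^2
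+\tfrac14\sum_{\mu,\nu}\big|[x^\mu,x^\nu]\big|^2 .
\end{equation}
We have $QS=0$. Indeed $Q^2$ vanishes on all fields but $\tau$, so the
variations of the first two terms cancel and the third is closed, while $QU=0$
by (\ref{ward}).

\subsection{The amplitudes}

In orthonormal bases of $\g$ and $V$ we define
\begin{equation}
Z_n(\xi)=\frac1{{\rm vol}\,G}\int\prod_{A=1}^{\dim G}\frac{d^4x^A}{(2\pi)^{3/2}}
\prod_{e=1}^{\dim V}\frac{d^2\vp_e}{\pi}\;d({\rm fermions})\;e^{-S}\,,
\qquad Z_0=1\,,
\label{Zdef}
\end{equation}
with $\int\psi\chi_1\zeta\chi_2=1$ for each component of $V$ and
$\int\tau\theta_1\lambda\theta_2=-1$ for each generator. As we will see, these
constants are the ones for which strings between distant instantons contribute
a factor of one. This fixes them, up to a sign which can be absorbed in the
instanton actions $T_i$. Setting $z_i=e^{-T_i}$, the contribution to the 4d
superpotential is the formal series
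\begin{equation}
W_{np}=f\,\sum_n Z_n(\xi)\;z^{e_0+n}\,,
\end{equation}
where $f$ is the one-loop prefactor of the instanton on $C_0$.

The cluster integral $\Omega_m(\xi)$ is defined by (\ref{Zdef}) for ranks $m$,
with the node $0$ and its arrows deleted, and with gauge group $G_m/U(1)$. The
vector multiplet and $\hat\xi$ are projected orthogonally to the identity.
Condition (\ref{confine}) for the cluster follows by setting the deleted fields
to zero. For a single rigid instanton $\Omega_{e_i}=1$.

\section{Two exact 2-instanton processes}
\label{sec:two}

We start with a single $U(1)$ instanton, and set $v=1$. Let $q$ be the charge
matrix and $k=|q\vp|$. The gauginos couple only to the components of the
matter fermions along $q\vp$, through
$k(\psi\tau-\zeta\lambda+2\theta_\alpha\chi_\alpha)$. These eight fermions
therefore saturate each other, and give
\begin{equation}
-4k^4\int(\psi\chi_1\zeta\chi_2)(\tau\theta_1\lambda\theta_2)=4k^4\,.
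\label{eight}
\end{equation}

\subsection{A vector-like splitting}
\label{sec:vector}

The $O(1)\to O(1)\times U(1)$ example of \cite{GU} has two fields
$\vp_\pm$ of charges $\pm1$. With $M=\vp_-\vp_+$, the general quartic
superpotential is
\begin{equation}
\hat W=\tfrac12\,g_1\,(M^2+M'^2)+g_2\,MM'\,,\qquad g\equiv g_1+g_2\neq0\,.
\label{quartic}
\end{equation}
The one used in \cite{GU} corresponds to $g_2=0$. The fermions left over after
(\ref{eight}) point along the unit vector $(\ov\vp_-,\ov\vp_+)/k$. Let
$p=|M|^2$, so that $k^4=\mu^2+4p$. In this direction the effective charge is
$-\mu/k^2$, and
\begin{equation}
H_\pm=(g_1\pm g_2)\,k^2+2g\,p/k^2\,.
\end{equation}
The remaining Berezin integral equals $\mu^2x^2/k^4-2\ov H_+H_-$. The $x$
integral is Gaussian, and the $\vp$ measure becomes $d\mu\,dp/k^2$. With
$V_F=2|g|^2pk^2$ we find
\begin{align}
Z_1&=\int\frac{d\mu}{\sqrt{2\pi}}\,e^{-(\mu-\xi)^2/2}\int_0^\infty dp
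\left(\frac{2\mu^2}{k^8}-\frac{2\ov H_+H_-}{k^2}\right)e^{-V_F}\nonumber\\
&=\int\frac{d\mu}{\sqrt{2\pi}}\,e^{-(\mu-\xi)^2/2}\int_0^\infty dp\;
\partial_p\!\left(\frac{H_-}{g\,k^2}\,e^{-V_F}\right)
\,=\,\frac{g_2-g_1}{g_1+g_2}\,.
\label{direct}
\end{align}
The amplitude is the same at the wall and on both sides of it.

\subsection{A chiral splitting}
\label{sec:chiral}

Now let $C_1$ meet $C_0$ transversally at one point. A local realization is
the threefold $w_1^2+w_2^2+w_3^2=F(u)$, where $F$ is a real quartic, positive
on the real axis, with roots $u_1,u_2$ in the upper half plane. Paths between
roots define 3-spheres, with periods proportional to $\int\sqrt F\,du$
\cite{SV}, and paths with a common endpoint give spheres meeting at one point.
We take the orientifold action $(u,w_1,w_2,w_3)\to(\ov u,\ov w_1,\ov w_2,-\ov
w_3)$, and let $C_0$ join $u_2$ to $\ov u_2$ and $C_1$ join $u_1$ to $u_2$.
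The O6-plane lies over the real axis and misses $C_1$, and we choose its
charge so that $C_0$ carries an $O(1)$ instanton. The phase of the period of
$C_1$ winds as $u_1$ circles $u_2$, so there is a wall where it aligns with
that of $C_0$.

There is a single field of charge one, and $W=0$. For $\xi>0$ it condenses,
and we have one rigid $O(1)$ instanton in the class $C_1+C_0+C_1'$. For
$\xi<0$ there is no supersymmetric configuration. Equation (\ref{eight})
accounts for all fermions, so
\begin{equation}
Z_1=\int\frac{d^4x}{(2\pi)^{5/2}}\frac{d^2\vp}{\pi}\,4|\vp|^4\,
e^{-x^2|\vp|^2-\frac12(|\vp|^2-\xi)^2}=\cE(\xi)\,,\qquad
\cE(s)\equiv\int_{-\infty}^s\frac{dt}{\sqrt{2\pi}}\,e^{-t^2/2}.
\label{erf}
\end{equation}
At the wall all additional zero modes are saturated and the integral
converges, just as in the previous example. Nevertheless it gives only half of
the amplitude of the bound state. Saturation of zero modes is thus not enough
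to ensure continuity.

\section{General multi-instanton processes}
\label{sec:general}

\subsection{Dependence on the Fayet-Iliopoulos parameters}

In this Section we prove (\ref{flow}). We use the fact, shown in Appendix
\ref{app}, that after Berezin integration $Z_n$ and $\Omega_m$ converge
absolutely and can be differentiated in $\xi$ under the integral sign.

\subsubsection{Reduction to a boundary term}

We have $\partial S/\partial\xi_i=-\tr\cD_i=-Q\,\tr\tau_i$. Introduce a smooth
cutoff $h(|x|^2/R^2)$, with $h=1$ on $[0,1]$ and $h=0$ on $[2,\infty)$. The
vector field $Q$ has no divergence, and by (\ref{confine}) there is no
boundary at large $\vp$. Hence $\int Q(h\,\tr\tau_i\,e^{-S})=0$, and
\begin{equation}
\frac{\partial Z_n}{\partial\xi_i}=-\lim_{R\to\infty}\int(Qh)\,\tr\tau_i\;e^{-S}\,.
\label{bdry}
\end{equation}
For $0<m\leq n$ let $P\in\g$ be a diagonal projector of ranks $m_i$, and let
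$\cM_m$ be the cone of gauge transforms of $x^\mu=X^\mu P$, $X\in\IR^4$. It
describes a cluster of charge $m$ displaced by $X$ from all other instantons.
In Appendix \ref{app} we show that the points at distance greater than $L$
from all these cones contribute $O(L^{-2})$ to (\ref{bdry}), uniformly at
large $R$. It therefore suffices to work within distance $L$ of each cone, and
to take first $R\to\infty$ and then $L\to\infty$. These regions are disjoint
at large $R$.

\subsubsection{Two distant clusters}

Call a mode light if it is neutral under $P$, and heavy if it has charge
$q=\pm1$. Up to a gauge transformation, normal coordinates around $\cM_m$ are
\begin{equation}
x^\mu=X^\mu P+x^\mu_{l}+y^\mu\,,\qquad (x_l^\mu,P)=0\,,\qquad X^\mu y^\mu=0\,,
\end{equation}
with $x_l$ light and $y$ heavy. If $K$ is the number of heavy generators, the
gauge orbit supplies the Jacobian
\begin{equation}
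\frac{{\rm vol}\,G}{{\rm vol}\,G_m\;{\rm vol}\,G_{n-m}}\,|X|^{K}\,\big(1+O(L/R)\big)\,.
\label{jac}
\end{equation}
Since $(P,P)=m\cdot v$, we have ${\rm vol}\,G_m=2\pi\sqrt{m\cdot v}\;{\rm
vol}(G_m/U(1))$. Denote by $b_\alpha$, $\theta^P_\alpha$, $\tau^P$,
$\lambda^P$ the coefficients of $P$ in the vector multiplet, so that
$X^2=2\,\ov b_\alpha b_\alpha$. The normalization of $P$ cancels between the
measures of these four bosons and four fermions.

Measure heavy bosons in units of $|X|^{-1}$ and heavy fermions in units of
$|X|^{-1/2}$. The resulting Jacobians cancel the factor $|X|^K$. Every term in
$S$ containing a heavy mode now tends to zero, except for the mass terms
induced by $X$. Thus
\begin{equation}
S\;\longrightarrow\;S_m+S_{n-m}+\frac{(m\cdot\xi)^2}{2\,m\cdot v}+S_{\rm mass}\,,
\label{split}
\end{equation}
where $S_m$ and $S_{n-m}$ are the actions defining $\Omega_m$ and $Z_{n-m}$,
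and the third term is the D-term along $P$. The superpotential splits because
a closed path visiting both clusters contains heavy fields.

The four gauginos along $P$ are absent from (\ref{split}). They enter $S$ only
through Yukawa couplings to a heavy boson and a heavy fermion, each of order
$R^{-3/2}$. The insertion in (\ref{bdry}) is of order $R^{-1}$ and supplies at
most two of them, while $d^4X$ is of order $R^4$. So the only term surviving
at large $R$ uses exactly two of these Yukawa couplings, and the following
piece of the insertion:
\begin{equation}
(Qh)\,\tr\tau_i\;\longrightarrow\;2\,\eta'(X^2)\;b_\alpha\theta^P_\alpha\;m_i\,\tau^P\,,
\qquad \eta(s)=h(m\cdot v\,s/R^2)\,.
\label{insertion}
\end{equation}
The limit can be taken under the integral sign. Indeed $X/R$ and $x_l$ are
bounded, and
\[
|X||y|\leq C\big(|[x,x]|+L^2\big)\,,\qquad
|X||\vp_{\rm heavy}|\leq|x\vp|+CL|\vp|\,.
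\]
By (\ref{confine}), all rescaled bosons are then bounded by a power of
$1+S_b$. The rescaled Berezin integral is polynomially bounded in them, so
dominated convergence applies.

\subsubsection{The stretched strings}

It remains to integrate over the heavy modes, keeping the term in
$\theta^P\lambda^P$. We may set $\tau^P=0$ because of (\ref{insertion}). In the
original units, a heavy chiral multiplet has action
\begin{equation}
X^2|\vp|^2+q\left[\,2\,\ov b_\alpha\psi\chi_\alpha+\zeta(b_1\chi_2-b_2\chi_1)
+2\,\ov\vp\,\theta^P_\alpha\chi_\alpha-\zeta\lambda^P\vp\,\right].
\end{equation}
Its Berezin integral is $X^2+4q|\vp|^2\,\Theta$, where $\Theta=(\ov
b_2\theta_1^P-\ov b_1\theta_2^P)\lambda^P$. Integrating over $\vp$ gives
\begin{equation}
1+4q\,\Theta/X^4\,.
\label{heavy}
\end{equation}

For the heavy vector multiplets, the mass terms along a root of charge $q$ are
\[
\tfrac12X^2|y|^2-q\,\tau\, b_\alpha\theta_\alpha
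-2q\,\lambda\,(\ov b_2\theta_1-\ov b_1\theta_2)\,.
\]
Each generator gives $|X|^{-3}$ from the three components of $y$, a factor
$X^2$ from the fermions, and $|X|$ from (\ref{jac}). The product is one, as
announced. These multiplets produce no term in $\theta^P\lambda^P$. To see
this, reverse the signs of $X$ and of the heavy $\theta_\alpha$, which shows
that its coefficient is odd in $X$. On the other hand the automorphism
$a\to-a^T$ of $\g$ reverses $X$, $\theta^P$ and $\lambda^P$ together, which
shows that it is even.

The heavy modes therefore contribute $4\kappa\,\Theta/X^4$, with
\begin{equation}
\kappa={\rm tr}_V\,P=\sum_{i\to j}(m_jn_i-m_in_j)=\langle m,e_0+n\rangle\,,
\end{equation}
where $m_0=0$. The last four fermions give $\int
b_\alpha\theta_\alpha^P\,\tau^P\,\Theta=X^2/2$. Including the volume of the
$U(1)$ generated by $P$, the integral over the relative position in
(\ref{bdry}) is
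\begin{equation}
-\frac{4\,m_i\,\kappa}{2\pi\sqrt{m\cdot v}}\int\frac{d^4X}{(2\pi)^{3/2}}\,
\frac{\eta'(X^2)}{X^2}\,=\,\frac{m_i\,\kappa}{\sqrt{2\pi\,m\cdot v}}\,,
\end{equation}
because $\int d^4X\,\eta'/X^2=\pi^2\int_0^\infty\eta'\,ds=-\pi^2$. The third
term in (\ref{split}) completes this to $m_i\kappa\rho_m$. As $L\to\infty$ the
light integrals tend to $\Omega_mZ_{n-m}$. Summing over $m$ proves
(\ref{flow}). Note that both (\ref{direct}) and (\ref{erf}) satisfy it.

\subsection{The recombined instantons}
\label{sec:far}

We now relate $Z_n$ to single instantons far from the walls. Take $\xi$ with
$m\cdot\xi\neq0$ for all $0<m\leq n$. The BPS instantons of charge $e_0+n$ are
the gauge orbits of solutions to $\mu=\hat\xi$, $dW=0$. Suppose that they are
rigid, meaning that $H_+$ is non-degenerate on ${\cal T}=(\g_\IC\vp)^\perp$.
We claim that
\begin{equation}
\lim_{t\to\infty}Z_n(t\xi)=\sum_{\text{BPS instantons}}
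\frac{\det(-H_-|_{\cal T})}{\det(H_+|_{\cal T})}\,.
\label{far}
\end{equation}
Each term is the one-loop prefactor of a recombined $O(1)$ instanton, in units
of $f$.

First, $Z_n$ is unchanged under $\hat W\to s_1\hat W(s_2\Phi,s_2\Phi')$, with
$s_1,s_2\in\IC^*$. The conjugate parameters enter only through $\Psi$, so
derivatives with respect to them are $Q$-exact. The corresponding boundary
term has no $\tau$ insertion, and vanishes by Appendix \ref{app}. Hence $Z_n$
is holomorphic in $s_1,s_2$. A phase in $s_2$ is removed by rotating
$\vp,\chi$ and, oppositely, $\psi,\zeta$. A phase in $s_1$ is removed by
rotating $\chi,\tau,\lambda$ and, oppositely, $\psi,\zeta,\theta$. Both
rotations preserve the measure, so $Z_n$ is constant. Using this, and
rescaling bosons by $t^{1/2}$ and fermions by $t^{3/4}$, we get
\begin{equation}
Z_n(t\xi)=t^{-\dim G-2\dim V}\int e^{-t^2S}\,,
\label{laplace}
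\end{equation}
with $S$ evaluated at $\xi$.

Second, $G$ acts freely on the solutions. If an element other than the
identity fixed $\vp$, its spectral projector $P$ for an eigenvalue different
from one would obey $P\vp=0$, and then $m\cdot\xi=\vp^\dagger P\vp=0$. Thus
$x$ is massive near the solutions, and by (\ref{confine}) the set $S_b\leq c$
is compact for small $c$. Its complement is exponentially suppressed in
(\ref{laplace}), by absolute convergence at $t=1$. The limit is then given by
the Gaussian approximation around the orbits, and is zero if there are none.

Finally we compute the Gaussian. Since
$\vp^\dagger[a,a']\vp=(\hat\xi,[a,a'])=0$, there is an orthonormal basis $a_A$
of $\g$ for which the vectors $a_A\vp$ are orthogonal, with norms $k_A$. By
(\ref{ward}) these vectors lie in the kernel of $H_\pm$. Each generator,
together with the multiplet it eats, contributes
\begin{equation}
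\frac{1}{(2\pi)^{3/2}}\cdot\frac{\pi^2}{k_A^4}\cdot\frac{k_A}{\pi}\cdot
\frac{\sqrt{\pi/2}}{k_A}\cdot4k_A^4=1\,.
\end{equation}
The factors come from the measure, the positions, the gauge orbit, the D-term
and (\ref{eight}). Along ${\cal T}$ the action is $2|H_+\delta\vp|^2+2\ov
H_+(\psi,\zeta)+H_-(\chi_1,\chi_2)$, whose integral is the ratio of
determinants in (\ref{far}). The powers of $t$ cancel, and the claim follows.

\section{The superpotential across the wall}
\label{sec:super}

\subsection{Lines of threshold stability}

If the intersection numbers among the constituents vanish, so does the right
hand side of (\ref{flow}). Then \emph{$Z_n$ is independent of $\xi$, and its
value at the wall is the sum (\ref{far}) over the BPS instantons of any
chamber in which they are rigid.} In particular these sums agree in all such
chambers. If some chamber has no BPS instanton of the given charge, the
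multi-instanton amplitude vanishes everywhere, whether or not its zero modes
can be saturated.

As an illustration, take the system (\ref{quartic}) with $n$ instantons on
$C_1$. The condition $\mu=0$ implies $|M|=|\vp_+|^2=|\vp_-|^2$, so
(\ref{confine}) holds. The matrix $\vp_+\vp_+^\dagger-\vp_-^\dagger\vp_-$ has
at most one eigenvalue of each sign, so for $\xi\neq0$ there are no solutions
with $n\geq2$. For $n=1$ there is one, at $M=0$, where $H_\pm=(g_1\pm
g_2)k^2$. Hence for all $\xi$, and to all orders in $e^{-T_1}$,
\begin{equation}
W_{np}=f\,e^{-T_0}+f\,\frac{g_2-g_1}{g_1+g_2}\;e^{-T_0-T_1}\,.
\end{equation}
This agrees with (\ref{direct}), and fixes the ratio of the two prefactors
left undetermined in \cite{GU}.

\subsection{Lines of marginal stability}
\label{sec:halo}

Next let $C_1$ be rigid, with $\kappa$ arrows $0\to1$ and $W=0$. Now
$\Omega_k$ is the supersymmetric Yang-Mills matrix integral for
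$SU(k)/\mathbb{Z}_k$, which depends neither on $\xi$ nor on $\kappa$. Equation
(\ref{flow}) becomes
\begin{equation}
\partial_\xi\log W_{np}=\kappa\sum_{k\geq1}k^2\rho_k\,\Omega_k\,z_1^k\,,
\qquad k\rho_k=\partial_\xi\,\cE\big(\xi\sqrt{k/v}\big)\,.
\end{equation}
For $\xi<0$ there are no solutions with $n\geq1$, so $W_{np}\to fz_0$ as
$\xi\to-\infty$. To find $\Omega_k$ set $\kappa=1$. For $\xi>0$ the equation
$\vp\vp^\dagger=\xi\,{\bf 1}$ has one orbit of solutions if $n=1$, with ${\cal
T}=0$, and none if $n\geq2$. By (\ref{far}) this means $\sum_k
k\,\Omega_kz_1^k=\log(1+z_1)$, that is
\begin{equation}
\Omega_k=(-1)^{k-1}/k^2\,.
\end{equation}
Up to the sign convention for the fermion measure, this is the value obtained
in \cite{MNS} from a contour prescription, which is a strong check on
(\ref{flow}). The idea of extracting such numbers from boundary terms goes
back to \cite{Yi,SS,GG}. For any $\kappa$ we conclude that
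\begin{equation}
W_{np}=f\,e^{-T_0}\exp\left[\kappa\sum_{k\geq1}\frac{(-1)^{k-1}}{k}\;
\cE\big(\xi\sqrt{k/v}\big)\,e^{-kT_1}\right].
\label{halo}
\end{equation}
The factor multiplying $fe^{-T_0}$ takes the values
\begin{equation}
1\,,\qquad(1+e^{-T_1})^{\kappa/2}\,,\qquad(1+e^{-T_1})^{\kappa}
\end{equation}
for $\xi\to-\infty$, $\xi=0$ and $\xi\to+\infty$, respectively. The
coefficients of the last expression are the Euler characteristics of the
moduli spaces ${\rm Gr}(n,\kappa)$, as in the halo formula for BPS particles
\cite{DM}.

\subsection{Continuity in corrected variables}

We return to the general system. Introduce the vector fields $K_m$ on the space
of $z_0,\ldots,z_r$ defined by $K_mz^\gamma=\langle
m,\gamma\rangle z^{m+\gamma}$. They obey $[K_m,K_{m'}]=\langle m,m'\rangle
K_{m+m'}$. Equation (\ref{flow}) is equivalent to
\begin{equation}
(d_\xi-\cA)\,W_{np}=0\,,\qquad
\cA=\sum_{m>0}\rho_m\,\Omega_m\;d(m\cdot\xi)\,K_m\,.
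\label{conn}
\end{equation}

The connection $\cA$ is flat. To prove it, write its curvature as
$\sum_m\cF_mK_m$ using the commutator above. The 2-forms $\cF_m$ involve only
the $U(1)$ instantons. We may therefore test them in an auxiliary system, in
which the node $0$ is attached by a single arrow $0\to j$. There the new field
obeys $|\vp_{0j}|^2=(\mu,{\bf1})$, so (\ref{confine}) follows from its validity
for the clusters. By (\ref{conn}) the curvature annihilates the auxiliary
superpotential $fz_0(1+\ldots)$. If $m$ is minimal with $\cF_m\neq0$, the
coefficient of $z^{e_0+m}$ in this equation reads $m_j\cF_m=0$. Choosing $j$
with $m_j\neq0$ gives a contradiction.

Fix any reference point $\xi_*$. By flatness, the equations
\begin{equation}
(d_\xi-\cA)\,\tilde z_j=0\,,\qquad\tilde z_j\big|_{\xi_*}=z_j
\end{equation}
have a unique solution order by order in $z$. Since $\cA$ acts by derivations,
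products of solutions are solutions. Comparing at $\xi_*$ we obtain
\begin{equation}
W_{np}=f\sum_nZ_n(\xi_*)\;\tilde z^{\,e_0+n}\qquad\text{for all }\xi\,.
\label{cont}
\end{equation}
Thus \emph{the superpotential has constant coefficients in the variables
$\tilde z_j$, across every wall.} The change of variables depends only on the
cluster integrals and the intersection numbers. It is trivial in the
vector-like case, where (\ref{cont}) is the continuity proposed in \cite{GU}.
In Section \ref{sec:halo} it interpolates between $\tilde z_0=z_0$ and the
Kontsevich-Soibelman transformation $\tilde z_0=z_0(1+z_1)^\kappa$.

\subsection{Spacetime interpretation}

Let us comment on how this fits with 4d supersymmetry. The results above do
not rely on these comments. The $\xi_i$ are real functions of the chiral
moduli, so (\ref{halo}) is not holomorphic in the classical $T_j$. Treating the
other couplings as constant near the wall, (\ref{conn}) gives instead
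$(\ov\partial-\cA^{0,1})W_{np}=0$. This is the Cauchy-Riemann equation of a
deformed complex structure, whose holomorphic coordinates are the $\tilde z_j$.

Such a deformation is to be expected. An isolated $U(1)$ instanton generates a
four-fermion F-term \cite{BCRW,GMU}, and four-fermion F-terms describe
deformations of the complex structure of moduli space \cite{BW}. The term
$m=e_i$ in $\cA^{0,1}$ is proportional to
$e^{-T_i-\xi_i^2/2v_i}\,\ov\partial\xi_i$. It carries the action of a slightly
misaligned $U(1)$ instanton, and is concentrated near its BPS locus. It is
natural to identify the two effects, although we have not computed the
normalization of the F-term independently.

This also shows how Section \ref{sec:chiral} escapes the argument in
\cite{GMU}. For $\xi<0$ the minimum lies at $\vp=0$, where $\tau$ and
$\lambda$ are unlifted and can serve as the two additional Goldstinos of a
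non-BPS system. What fails is the other premise, that holomorphy forbids the
disappearance of a term. The term $e^{-T_0-T_1}$ is absorbed in the definition
of the chiral coordinate.

\section{Conclusions and outlook}
\label{sec:concl}

We have obtained an exact equation for the FI dependence of multi-instanton
contributions to the superpotential. It proves the continuity proposed in
\cite{GU}, with the correct prefactors, for vector-like splittings into an
$O(1)$ instanton and arbitrarily many $U(1)$ instantons. For chiral splittings
it shows that the coefficients change, and gives the variables in which they
do not. In practice, an instanton sum computed in one chamber can be carried
to another only after accounting for the $U(1)$ instantons which become BPS
along the way and have non-zero intersection with its terms.

Our results concern the quiver integral, so they do not include higher string
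corrections to the instanton action. They also leave out gauge instantons,
processes with several $O(1)$ constituents, and cycles meeting image cycles,
as in the second example of \cite{GU} and those of \cite{CRW}. In the last two
cases two invariant clusters may separate from each other, and new boundary
terms can appear. It would be interesting to compute them, and to recover
$\cA$ directly from a string amplitude.

\appendix

\section{Convergence and cluster estimates}
\label{app}

Convergence of pure Yang-Mills matrix integrals was established in \cite{AW}.
Here we need to include matter and to control each cluster region, so we give
a self-contained argument. The constants $c,C,p$ may change from line to line,
and are locally uniform in $\xi$.

Label the $U(1)$ instantons by $a=1,\ldots,N$, with $N=\sum_{i\geq1}n_i$, and
the $O(1)$ instanton by $a=0$. Each component of each field carries two labels
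$a,b$. Given points $d_a\in\IR^4$, with $d_0=0$, we regard $d$ as four diagonal
matrices and define
\begin{equation}
w_{ab}=1+|d_a-d_b|\,,\qquad\|y\|_d=\sum_{a,b}w_{ab}|y_{ab}|\,,\qquad
\delta(x)=1+\sum_{\mu,\nu}\big|[x^\mu,x^\nu]\big|\,,
\end{equation}
and similarly $\|\vp\|_d$. The norm is submultiplicative, since $w_{ab}\leq
w_{ac}w_{cb}$.

\subsection{Approximate positions}

We first show that every $x$ is gauge equivalent to some $d+y$ with
\begin{equation}
\|y\|_d\leq C\,\delta(x)^p\,.
\label{good}
\end{equation}
Diagonalize $x^1$, and divide its eigenvalues into blocks by cutting at all
gaps larger than one. In each block $x^1$ is within a bounded distance of a
scalar. The entries of $x^\nu$ between different blocks are at most $C\delta$.
After deleting them the commutators are at most $C\delta^2$, because the
product of a block diagonal and an off-block matrix is off-block. Repeat this
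inside each block with $x^2$, $x^3$ and $x^4$. It follows that a gauge
transform of $x$ lies within $C\delta^p$ of the diagonal matrices.

Now choose the gauge transform whose off-diagonal part $y$ has least norm, so
that $|y|\leq C\delta^p$, and let $d$ be its diagonal part. Stationarity gives
$d_{ab}\cdot y_{ab}=0$, where $d_{ab}=d_a-d_b$. Since
\[
[x^\mu,x^\nu]_{ab}=d_{ab}^\mu\, y^\nu_{ab}-d_{ab}^\nu\, y^\mu_{ab}+[y^\mu,y^\nu]_{ab}\,,
\]
we get $|d_{ab}||y_{ab}|\leq C(\delta+|y|^2)$, which proves (\ref{good}).

From now on we allow $y=x-d$ to have diagonal entries. Condition (\ref{good})
persists, with a larger $C$, if we move $d$ by at most one and conjugate $x$ by
$e^{i\varepsilon}$ with $|\varepsilon_{ab}|\leq c\,w_{ab}^{-2}$. This is
because $\|e^{it\varepsilon}\|_d$, for $|t|\leq1$, and
$\|[\varepsilon,d]\|_d$ are bounded. These group elements fill a volume at
least $c\prod'w_{ab}^{-2}$, where the product runs over ordered pairs in the
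same stack. Let $J(x)$ be the integral of $\prod'w_{ab}^2$ over all $d$ for
which $y=x-d$ obeys (\ref{good}). We have just shown that the average of $J$
over any gauge orbit is bounded below. So for any gauge invariant function
$I\geq0$,
\begin{equation}
\int dx\,d\vp\;I(x,\vp)\,\leq\,C\int d^{4N}d\int_{(\ref{good})}dy\,d\vp\;
{\prod}'w_{ab}^2\;I(d+y,\vp)\,.
\label{cover}
\end{equation}

\subsection{Convergence}

We apply (\ref{cover}) to the absolute value of the Berezin integral. Measure
$y_{ab}$ and $\vp_{ab}$ in units of $w_{ab}^{-1}$, and fermions in units of
$w_{ab}^{-1/2}$. The Jacobians cancel within each chiral multiplet, and for the
vector multiplets they cancel $\prod'w_{ab}^2$.

Let $\Lambda=\|y\|_d+\|\vp\|_d$ be the size of the rescaled bosons. From
(\ref{good}), (\ref{confine}) and the inequality
$|d_{ab}||\vp_{ab}|\leq|x\vp|+C|y||\vp|$ we have $\Lambda\leq C(1+S_b)^p$.
Hence $e^{-S_b}$ decays faster than any power of $\Lambda$, uniformly in $d$.
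The only fermion bilinears containing $d$ are mass terms, which are bounded
after rescaling. All others are bounded by polynomials in $\Lambda$.

The decay in $d$ comes from the diagonal gauginos. They appear only in
differences such as $\tau_{aa}-\tau_{bb}$, with $\tau_{00}=0$, multiplied by
one boson and one fermion with labels $a,b$. Each such coupling carries a
factor $w_{ab}^{-3/2}$. A product of differences of one species vanishes if
the pairs $\{a,b\}$ contain a cycle. Saturating the $N$ diagonal components of
each of the four species $\theta_1,\theta_2,\tau,\lambda$ thus requires four
spanning trees on $\{0,\ldots,N\}$.

Let $\ell_1\geq\ldots\geq\ell_N$ be the weights $w_{ab}$ on a minimal spanning
tree. By the greedy construction of that tree, the product of the weights on
any forest with $k$ edges is at least the product of the $k$ smallest
$\ell_j$. After integrating over the rescaled bosons we are therefore left
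with the bound
\begin{equation}
C\int d^{4N}d\;\prod_{j=1}^N\ell_j^{-6}\,<\,\infty\,.
\end{equation}
It is finite because there are finitely many trees, the edge vectors of each
are linear coordinates on $\IR^{4N}$, and $(1+|d|)^{-6}$ is integrable on
$\IR^4$. Derivatives in $\xi$ insert factors bounded by powers of $1+S_b$, and
obey the same estimate. The argument applies equally to $\Omega_m$, with the
label $0$ omitted and the center of mass fixed.

\subsection{The boundary terms}

The insertion $(Qh)\,\tr\tau_i$ is of order $R^{-1}$, is supported on
$R^2\leq|x|^2\leq2R^2$, and contains one $\theta$ and one $\tau$. Two species
still require spanning trees, and the other two require forests with at least
$N-1$ edges. The region $|y|\geq R/2$ is negligible, since there both $R$ and
$|d|$ are at most $C\Lambda$. Elsewhere $\ell_1$ is comparable to $R$, and the
bound becomes
\begin{equation}
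\frac CR\int_{cR\leq\ell_1\leq CR}d^{4N}d\;\;\ell_1^{-3}\prod_{j\geq2}\ell_j^{-6}\,.
\end{equation}
This is bounded uniformly in $R$. The part with $\ell_2>cL$ is $O(L^{-2})$, and
so is the part with $\Lambda>cL$. In the remainder, cutting the longest edge of
the tree leaves two clusters of size $O(cL)$, one of which contains the label
$0$. For small $c$, the point $x$ is then within distance $L$ of a cone
$\cM_m$. This is the statement used after (\ref{bdry}).

For the variation of $\ov W$ in Section \ref{sec:far}, the insertion is $Qh$
times $\zeta$ times a polynomial in $\ov\vp$. Now three species require
spanning trees, so $\ell_1^{-3}$ is replaced by $\ell_1^{-9/2}$. That boundary
term is $O(R^{-3/2})$, and vanishes in the limit.

\end{document}
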